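\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[An elementary proof for visibility]{An elementary proof of the sharp exceptional set estimate for visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Orponen proved that a Borel set $B \subset \R^{n}$ with $\dim B > n - 1$ has radial projections of positive $\calH^{n-1}$ measure from all base points outside a set of dimension at most $2(n-1) - \dim B$, and that this bound is optimal. I give a short proof which does not use the Fourier transform. After Frostman's lemma, the upper bound only requires the rule for convolving two Gaussians, one application of the Cauchy--Schwarz inequality, and a geometric series. An explicit example showing optimality is included.
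\end{abstract}

\maketitle

\section{Introduction}

Seen from a point $x \in \R^{n}$, a point $y \neq x$ lies in the direction
\begin{displaymath} \pi_{x}(y) := \frac{y - x}{|y - x|} \in S^{n-1}. \end{displaymath}
For $B \subset \R^{n}$, abbreviate $\pi_{x}(B) := \pi_{x}(B \setminus \{x\})$, and let
\begin{displaymath} E(B) := \{x \in \R^{n} : \calH^{n-1}(\pi_{x}(B)) = 0\} \end{displaymath}
be the set of points from which $B$ is invisible. This note gives a new proof of the following theorem of Orponen \cite{O1}.

\begin{thm}\label{main} Let $n \geq 2$. Every Borel set $B \subset \R^{n}$ with $\dim B > n - 1$ satisfies
\begin{equation}\label{bound} \dim E(B) \leq 2(n - 1) - \dim B. \end{equation}
For each $s \in (n-1,n]$, equality holds for some compact set $B$ with $\dim B = s$.
\end{thm}

The weaker bounds $2n - 1 - \dim B$ and $n - 1$ are due to Peres and Schlag \cite{PS} and to Mattila and Orponen \cite{MO}, respectively. The proof in \cite{O1} combines the exceptional set estimates of Kaufman and of Falconer and Peres--Schlag for orthogonal projections with a maximal theorem for Sobolev functions and weak compactness in $L^{p}$. The simplest earlier proof I know of is Orponen's second one \cite[Section 3]{O2}, which bounds the $L^{p}$ norms of radial projections of measures. It uses the Fourier formula for energies, a Sobolev trace inequality, two duality arguments, and Kaufman's estimate for Frostman measures on the sphere. Liu \cite{Liu} later improved these $L^{p}$ bounds by analytic interpolation. In the plane, \eqref{bound} also follows from the slicing theorem in \cite{O3}, which rests on the Sobolev smoothing of the $X$-ray transform. None of these tools is needed below.

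\begin{rem} Here is the idea. Put a measure on $B$, and consider its density in the $\delta$-tube around a random line through a random point of $E(B)$. The mean of this density is bounded from below, uniformly in $\delta$. If \eqref{bound} fails, halving $\delta$ changes the density by only a positive power of $\delta$ in $L^{1}$. So the density cannot tend to zero almost surely. But it does, because the line almost surely misses $B$. When both the tube and the slope of the line are taken to be Gaussian, the averages involved can be computed exactly. \end{rem}

\begin{notation} Throughout, $d := n - 1$, and points of $\R^{n}$ are written as $z = (z',z_{n}) \in \R^{d} \times \R$. Hausdorff measure and dimension are denoted by $\calH^{s}$ and $\dim$. The constants implicit in $\lesssim$ and $\gtrsim$ may depend on $n$ and on the measures and exponents fixed in the proof, but never on the scale. The only result from geometric measure theory needed for \eqref{bound} is Frostman's lemma, see \cite[Theorem 2.8]{Mat2}: if $A \subset \R^{n}$ is Borel and $0 < s < \dim A$, then some probability measure $\mu$ with compact support in $A$ satisfies
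\begin{displaymath} I_{s}(\mu) := \iint |x - y|^{-s} \, d\mu(x) \, d\mu(y) < \infty. \end{displaymath}
For $a > 0$, let
\begin{displaymath} g_{a}(v) := a^{-d/2}e^{-\pi|v|^{2}/a}, \qquad v \in \R^{d}. \end{displaymath}
These functions are even and have integral one, and completing the square shows that
\begin{equation}\label{semigroup} g_{a} \ast g_{b} = g_{a + b}. \end{equation}
Finally, $\gamma$ is the probability measure $g_{1}(\theta) \, d\theta$ on $\R^{d}$.
\end{notation}

\section{Acknowledgements}

Several ideas below are borrowed. Studying radial projections by integrating the orthogonal projections of one measure against those of another comes from \cite{MO,O1,O2}. Averaging a kernel over all projections and comparing the result with an energy is Kaufman's method \cite{Kau}. Using square-integrable increments to get convergence almost everywhere with respect to a measure of finite energy goes back to Beurling \cite{Be}. Jin and Sahlsten \cite{JS} sum $L^{1}$ differences of Gaussian smoothings in their work on orthogonal projections of self-similar measures; there the $L^{1}$ norm is taken with respect to Lebesgue measure, and the average over projections is estimated by Fourier analysis. The contribution of this note is to combine these ideas through the explicit kernel \eqref{kernel}. The example in Section \ref{sharpness} is a version, in binary digits and in all dimensions, of the planar construction in \cite[Section 4]{MO}.

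\section{Proof of the main theorem}

The inequality \eqref{bound} is proved first, and the sets attaining it are constructed afterwards.

\subsection{Proof of the upper bound} Fix $d < s < \dim B$, and choose a probability measure $\mu$ with compact support $K \subset B$ and $I_{s}(\mu) < \infty$. Since $E(B) \subset E(K)$ and $s$ is arbitrary, it is enough to show that $\dim E(K) \leq 2d - s$. The set $E(K)$ is Borel by Fubini's theorem, because
\begin{displaymath} \{(x,e) : e \in \pi_{x}(K)\} = \{(y - re,e) : y \in K, \ r > 0, \ e \in S^{d}\} \end{displaymath}
is $\sigma$-compact.

Suppose that $\dim E(K) > 2d - s$. Then there are an exponent $t \in (2d - s,d)$ and a probability measure $\nu$ with compact support in $E(K)$ such that $I_{t}(\nu) < \infty$. As $\mu$ is not a point mass, we can pick a point in $\spt \mu$ and a different point in $\spt \nu$. Restrict the measures to small balls around these points, normalise, and rotate the coordinates, so that
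\begin{equation}\label{above} y_{n} > x_{n}, \qquad x \in \spt \nu, \ y \in \spt \mu. \end{equation}

For $\theta \in \R^{d}$, let $P_{\theta}z := z' - z_{n}\theta$. This is the projection of $\R^{n}$ onto $\R^{d}$ along the vector $(\theta,1)$. The function
\begin{displaymath} F_{a}(x,\theta) := \int g_{a}(P_{\theta}(y - x)) \, d\mu(y) \end{displaymath}
is a smoothed density of $\mu$ in the tube of width $\sqrt{a}$ around the line $x + \R(\theta,1)$. Write $\|\cdot\|_{1}$ for the norm of $L^{1}(\nu \times \gamma)$, and set $\epsilon := (s + t - 2d)/4 > 0$. We claim that
\begin{itemize}
\item[(i)] $F_{a} \to 0$ as $a \to 0$, almost everywhere with respect to $\nu \times \gamma$,
\item[(ii)] $\|F_{a}\|_{1} \gtrsim 1$ for $0 < a \leq 1$, and
\item[(iii)] $\|F_{2a} - F_{4a}\|_{1} \lesssim a^{\epsilon}$ for $a > 0$.
\end{itemize}
These claims finish the proof. Indeed, (i) allows us to write $F_{a}$ almost everywhere as a telescoping series, so (ii) and (iii) give
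\begin{displaymath} 1 \lesssim \|F_{a}\|_{1} \leq \sum_{j \geq 0} \|F_{2^{-j}a} - F_{2^{-j-1}a}\|_{1} \lesssim a^{\epsilon}, \end{displaymath}
which is false for small $a$.

\medskip
\noindent\emph{Proof of} (i). Fix $x \in \spt \nu \subset E(K)$. If the line $x + \R(\theta,1)$ meets $\spt \mu$, then $(\theta,1)/|(\theta,1)|$ lies in the null set $\pi_{x}(K)$, by \eqref{above}. The map $\theta \mapsto (\theta,1)/|(\theta,1)|$ is a diffeomorphism onto the open upper hemisphere, so this only happens for a $\gamma$-null set of $\theta$. For every other $\theta$, compactness gives $\rho > 0$ such that $|P_{\theta}(y - x)| \geq \rho$ for all $y \in \spt \mu$. Then $F_{a}(x,\theta) \leq a^{-d/2}e^{-\pi\rho^{2}/a} \to 0$.

\medskip
\noindent\emph{Proof of} (ii). If $z_{n} \neq 0$, the image of $\gamma$ under $\theta \mapsto z_{n}\theta$ has density $g_{z_{n}^{2}}$. So, by \eqref{semigroup},
\begin{equation}\label{kernel} k_{a}(z) := \int g_{a}(P_{\theta}z) \, d\gamma(\theta) = g_{a + z_{n}^{2}}(z'), \end{equation}
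and this formula is trivial if $z_{n} = 0$. Hence $\|F_{a}\|_{1} = \iint k_{a}(y - x) \, d\mu(y) \, d\nu(x)$. By \eqref{above} and \eqref{kernel}, the integrand extends to a positive continuous function of $(a,x,y)$ on the compact set $[0,1] \times \spt \nu \times \spt \mu$, so it is bounded from below.

\medskip
\noindent\emph{Proof of} (iii). With $r = |v|^{2}/b$, we have $g_{b}(v) = b^{-d/2}e^{-\pi r}$ and $\partial_{b}g_{b}(v) = b^{-1}(\pi r - d/2)g_{b}(v)$. Since $e^{-\pi r}$ decays faster than any power of $1 + r$,
\begin{displaymath} g_{b}(v) \lesssim (b + |v|^{2})^{-d/2} \quad \text{and} \quad |\partial_{b}g_{b}(v)| \lesssim (b + |v|^{2})^{-d/2 - 1}. \end{displaymath}
Insert these bounds in \eqref{kernel}. Using $0 < t < d$ in the first line below, and the mean value theorem and $0 < s < d + 2$ in the second, we get
\begin{equation}\label{pointwise}
\begin{aligned}
k_{2a}(z) & \lesssim (a + |z|^{2})^{-d/2} \leq a^{(t - d)/2}|z|^{-t},\\
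|(k_{2a} - 2k_{4a} + k_{6a})(z)| & \lesssim a(a + |z|^{2})^{-d/2 - 1} \leq a^{(s - d)/2}|z|^{-s}.
\end{aligned}
\end{equation}

Now consider the smoothed projections
\begin{displaymath} \mu_{a}(\theta,v) := \int g_{a}(v - P_{\theta}y) \, d\mu(y), \qquad \nu_{a}(\theta,v) := \int g_{a}(v - P_{\theta}x) \, d\nu(x), \end{displaymath}
and let $\langle \cdot,\cdot \rangle$ and $\|\cdot\|_{2}$ be the inner product and norm of $L^{2}(d\gamma(\theta) \, dv)$. Integrating first in $v$ by \eqref{semigroup}, and then in $\theta$ by \eqref{kernel}, we find that
\begin{displaymath} \langle \mu_{a},\mu_{b} \rangle = \iint k_{a + b}(x - y) \, d\mu(x) \, d\mu(y) < \infty, \end{displaymath}
and likewise for $\nu$. Therefore \eqref{pointwise} yields
\begin{align*}
\|\nu_{a}\|_{2}^{2} & = \iint k_{2a}(x - y) \, d\nu(x) \, d\nu(y) \lesssim a^{(t - d)/2}I_{t}(\nu),\\
\|\mu_{a} - \mu_{3a}\|_{2}^{2} & = \iint (k_{2a} - 2k_{4a} + k_{6a})(x - y) \, d\mu(x) \, d\mu(y) \lesssim a^{(s - d)/2}I_{s}(\mu).
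\end{align*}
Since $F_{b}(x,\theta) = \mu_{b}(\theta,P_{\theta}x)$, one more use of \eqref{semigroup} shows that
\begin{displaymath} (F_{2a} - F_{4a})(x,\theta) = \int g_{a}(v - P_{\theta}x) \, (\mu_{a} - \mu_{3a})(\theta,v) \, dv. \end{displaymath}
Take absolute values inside the integral, and integrate against $\nu \times \gamma$. The integration in $x$ turns the Gaussian into $\nu_{a}$, so by the Cauchy--Schwarz inequality
\begin{displaymath} \|F_{2a} - F_{4a}\|_{1} \leq \langle \nu_{a},|\mu_{a} - \mu_{3a}| \rangle \leq \|\nu_{a}\|_{2}\|\mu_{a} - \mu_{3a}\|_{2} \lesssim a^{(t - d)/4 + (s - d)/4} = a^{\epsilon}. \end{displaymath}
This proves (iii), and with it \eqref{bound}. \qed

\begin{rem} The same estimate also gives $L^{p}$ densities, as in \cite{O2}, with a different range of $p$. Keep \eqref{above} and the energy bounds, but drop the assumption $\spt \nu \subset E(K)$, which was only used in (i). Since $0 \leq F_{a} \leq a^{-d/2}$, (iii) implies
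\begin{displaymath} \|F_{2a} - F_{4a}\|_{L^{p}(\nu \times \gamma)}^{p} \lesssim a^{\epsilon - (p - 1)d/2}. \end{displaymath}
So, if $1 \leq p < 1 + 2\epsilon/d$, then $F_{2^{-j}}(x,\cdot)$ converges in $L^{p}(\gamma)$ for $\nu$ almost every $x$. With $h = y_{n} - x_{n}$, we have $g_{a}(P_{\theta}(y - x)) = h^{-d}g_{a/h^{2}}(\theta - (y' - x')/h)$. The limit is therefore the Lebesgue density of the image of $h^{-d} \, d\mu(y)$ under $y \mapsto (y' - x')/h$. It follows that the image of $\mu$ under $\pi_{x}$ has a density in $L^{p}(S^{d})$ for $\nu$ almost every $x$. \end{rem}

\subsection{Sharpness}\label{sharpness} Write $M_{k} := k! + k$. For $u \in [0,1]$, define
\begin{displaymath} J_{u} := \N \setminus \bigcup_{k \geq 1} (u \cdot k!,M_{k}] \quad \text{and} \quad C_{u} := \Big\{\sum_{j \in J_{u}} \omega_{j}2^{-j} : \omega_{j} \in \{0,1\}\Big\}, \end{displaymath}
where $\N = \{1,2,\ldots\}$. The set $C_{u} \subset [0,1]$ is compact and non-empty, and we first check that $\dim C_{u} \geq u$. We may assume $u > 0$. The ratio $\#(J_{u} \cap [1,N])/N$ only decreases while $N$ runs through a gap of $J_{u}$. At the end $N = M_{k}$ of a gap, it is at least $(u \cdot k! - 1 - M_{k-1})/M_{k}$, which tends to $u$. So $J_{u}$ has lower density at least $u$. Choosing the digits $\omega_{j}$ by independent fair coin tosses defines a probability measure on $C_{u}$ which gives mass $\lesssim 2^{-\#(J_{u} \cap [1,N])}$ to every interval of length $2^{-N}$. The mass distribution principle now gives $\dim C_{u} \geq u$.

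Fix $s \in (d,n]$, write $\alpha := s - d \in (0,1]$, and let
\begin{displaymath} A := \{p + qr : p \in C_{1}, \ q \in 1 + C_{\alpha}, \ r \in C_{1 - \alpha}\} \subset [0,3]. \end{displaymath}
For every $k$, each point of $C_{u}$ lies within $2^{-M_{k}}$ of $2^{-\lfloor u \cdot k! \rfloor}\Z$. Since $\lfloor \alpha \cdot k! \rfloor + \lfloor (1 - \alpha) \cdot k! \rfloor \leq k!$, each point of $A$ lies at distance $\lesssim 2^{-M_{k}}$ from $2^{-k!}\Z$. Thus $\calH^{1}(A) \lesssim 2^{k! - M_{k}} = 2^{-k}$ for all $k$, and $A$ is a null set.

Now set
\begin{align*}
B & := \{(p,w,1)/q : p \in C_{1}, \ w \in [0,1]^{n - 2}, \ q \in 1 + C_{\alpha}\},\\
X & := \{(-r,-v,0) : r \in C_{1 - \alpha}, \ v \in \R^{n - 2}\},
\end{align*}
omitting the middle coordinates if $n = 2$. The compact set $B$ is a bi-Lipschitz image of $C_{1} \times [0,1]^{n - 2} \times (1 + C_{\alpha})$. The dimension of a product of non-empty Borel sets is at least the sum of their dimensions \cite[Theorem 8.10]{Mat1}, so
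\begin{displaymath} \dim B \geq 1 + (n - 2) + \alpha = s \quad \text{and} \quad \dim X \geq (1 - \alpha) + (n - 2) = 2d - s. \end{displaymath}
The vector from $(-r,-v,0) \in X$ to $(p,w,1)/q \in B$ is $(p + qr,w + qv,1)/q$. It is a positive multiple of $(\theta,1)$ for some $\theta$ in the null set $A \times \R^{n - 2}$. Hence $X \subset E(B)$, and \eqref{bound} gives
\begin{displaymath} 2d - s \leq \dim E(B) \leq 2d - \dim B \leq 2d - s. \end{displaymath}
So $\dim B = s$ and $\dim E(B) = 2d - s$, which completes the proof of Theorem \ref{main}. \qed

\end{document}
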